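\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\tz}{\tilde z}

\title{A short validation argument and computer-free existence proofs for steady states of a chemotaxis model with local sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breden and Payan proved, with computer assistance, that a chemotaxis system with local sensing has steady states very close to certain numerical approximations. We give a much shorter replacement for the analytic part of their proof. After a change of unknown the problem is semilinear, and for their main example it is polynomial. Validation then reduces to one matrix inequality and a few scalar ones, which we show can be satisfied, to any accuracy, at every nondegenerate steady state. We have not run this finite test on their data, so their numerical enclosures are not reproved here. We do prove by hand that nonconstant positive steady states exist at their parameter values: at least six in their main example, and at least two in their second one.
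\end{abstract}

\section{Introduction}\label{sec:intro}

Bacteria that slow down in the presence of a chemical they secrete can gather into stationary patterns. A model for this mechanism goes back to Keller and Segel~\cite{KS}, and was used in~\cite{Fu} to describe stripes in bacterial colonies. On an interval, its steady states solve
\begin{equation}\label{eq:stat}
\left\{
\begin{aligned}
&(\gamma(v)u)''+\sigma u(1-u)=0 &&\text{in }(0,L),\\
&dv''+u-v=0 &&\text{in }(0,L),\\
&(\gamma(v)u)'=v'=0 &&\text{at }0\text{ and }L.
\end{aligned}\right.
\end{equation}
The unknowns are the cell density $u$ and the concentration $v$ of the chemical. We take $d>0$, $\sigma\ge0$, and a motility $\gamma$ that is smooth and positive on an open interval $J\supset(0,\infty)$, in which $v$ takes its values. Our examples are
\[
\gamma_{\rm r}(v)=\frac1{1+v^9}\qquad\text{and}\qquad
\gamma_{\rm e}(v)=\frac1{1+e^{9(v-1)}} .
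\]

Ma, Peng and Wang~\cite{MPW} obtained a priori bounds for this problem, and nonconstant solutions by degree theory. Branches bifurcating from $(1,1)$ were studied in~\cite{MXZV,WX}. Breden and Payan~\cite{BP} then gave sufficient conditions for a numerical approximation $(\bar u,\bar v)$ to be close to a solution, in the sense that
\begin{equation}\label{eq:goal}
\|u-\bar u\|_\infty+\|v-\bar v\|_\infty\le\rho .
\end{equation}
They checked these conditions by computer, with $d=1$, for cosine polynomials $(\bar u,\bar v)$ stored in data files:
\begin{center}
\begin{tabular}{lcccc}
 & $\gamma$ & $L$ & $\sigma$ & $\rho$\\ \hline
Theorem 1.1 of \cite{BP} & $\gamma_{\rm r}$ & $3\pi$ & $0.053$ & $2.5197\times10^{-8}$\\
Theorem 1.2 of \cite{BP} & $\gamma_{\rm e}$ & $4\pi$ & $0.6$ & $1.6956\times10^{-12}$
\end{tabular}
\end{center}
Their Theorem 1.3 treats finitely many points of a bifurcation diagram in $\sigma$, for $\gamma_{\rm r}$ and $L=3\pi$.

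Most of the analysis in~\cite{BP} deals with two difficulties. The system is quasilinear, which calls for the approximate inverse with variable coefficients of~\cite{B22}, a construction still used in recent work on cross-diffusion~\cite{BSW}. The motility is not a polynomial, which calls for a calculus of quotients and compositions, with error bounds, in a Banach algebra of sequences. We use neither tool. Our sufficient conditions bear on a finite list of data, called a \emph{certificate}, which comes with an error bound $E$ (Definition~\ref{def:cert}). A steady state is called \emph{nondegenerate} if the linearized problem has only the zero solution.

\begin{thm}\label{th:valid}
Let $\bar u,\bar v$ be continuous on $[0,L]$ and let $\rho>0$.
\begin{enumerate}
\item[(i)] If there is a certificate with $E\le\rho$, then \eqref{eq:stat} has a smooth solution satisfying \eqref{eq:goal}.
\item[(ii)] If a nondegenerate solution satisfies \eqref{eq:goal} with strict inequality, then there is a certificate with $E<\rho$. It can be taken with rational data, and of the explicit form given in Section~\ref{sec:bounds}.
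\end{enumerate}
\end{thm}

The same formulation gives existence and multiplicity at the parameters of~\cite{BP} without a computer.

\begin{thm}\label{th:six}
Let $\gamma=\gamma_{\rm r}$, $d=1$, $L=3\pi$, and
\[
\sigma_3=\frac58,\qquad \sigma_4=\frac{124}{225},\qquad \sigma_5=\frac{325}{1224}.
\]
System \eqref{eq:stat} has at least two smooth positive nonconstant solutions if $0<\sigma<\sigma_3$, at least four if $0<\sigma<\sigma_4$, and at least six if $0<\sigma<\sigma_5$. In particular it has at least six for $\sigma=0.053$.
\end{thm}

\begin{thm}\label{th:two}
Let $\gamma=\gamma_{\rm e}$, $d=1$ and $L=4\pi$. For $0<\sigma<5/8$, and in particular for $\sigma=0.6$, system \eqref{eq:stat} has at least two smooth positive nonconstant solutions of period $2\pi$.
\end{thm}

\begin{rem}[What is not proved]
These results fall short of Theorems 1.1--1.3 of~\cite{BP} at full strength. Those theorems are statements about particular data files, and we have carried out no computation on these files. Theorem~\ref{th:valid} replaces the analysis in Sections 2--4 of~\cite{BP}, but a certificate must still be produced to replace the computer run in Section 5 there. Theorems~\ref{th:six} and~\ref{th:two} are unconditional, but they do not place the solutions near the stored approximations, and their solutions need not be the ones enclosed in~\cite{BP}.
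\end{rem}

The ingredients of our proofs are known. Breden~\cite[Section 1.3]{B22} observes that $\Delta\Phi(u)+R(u)=0$ can be made semilinear by inverting $\Phi$, and designs his method to avoid this inversion. Our point is that for \eqref{eq:stat} the inverse is explicit and involves only $1/\gamma$, which in both examples is simpler than $\gamma$. Combining a residual bound with a bound on the inverse of the linearization is the approach of Plum~\cite{Plum}. Deducing the latter from a Galerkin matrix goes back to Urabe~\cite{Ura}, Oishi~\cite{Ois} and Nakao, Hashimoto and Watanabe~\cite{NHW}, among others; see~\cite{NPW}. The degree argument follows the strategy of~\cite{MPW}, and the thresholds $\sigma_k$ and the use of reflections appear in~\cite{MXZV}. Theorem~\ref{th:two} is a direct application of these ideas. For Theorem~\ref{th:six} we add explicit estimates that keep solutions of different periods apart.

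Section~\ref{sec:fixed} sets up the semilinear problem and the contraction argument. Section~\ref{sec:bounds} gives formulas for the constants and completes the proof of Theorem~\ref{th:valid}. Theorems~\ref{th:six} and~\ref{th:two} are proved in Section~\ref{sec:proofs}, which does not use certificates.

\section{Semilinear formulation and the fixed-point argument}\label{sec:fixed}

\subsection{Spaces and notations}

We write $|\cdot|$ for the Euclidean norm and the associated matrix norm, and set $\|y\|^2=\frac1L\int_0^L|y|^2$, so that $\|y\|\le\|y\|_\infty$. Let $H$ be the space of $H^2$ functions, scalar or vector valued, with $y'(0)=y'(L)=0$. Cosine series are normalized by
\[
y(x)=y_0+2\sum_{j\ge1}y_j\cos\frac{j\pi x}{L},\qquad
\|y\|^2=\sum_{j\in\mathbb Z}|y_{|j|}|^2 .
\]
On $H$, the operator $-\partial^2$ multiplies $y_j$ by $\lambda_j=(j\pi/L)^2$. Let $P_n$ be the projection on the modes $j\le n$, and $Q_n=I-P_n$.

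For $y\in H$ and $\delta>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:embed}
\|y\|_\infty^2\le\|y-\delta y''\|^2\sum_{j\in\mathbb Z}\frac1{(1+\delta\lambda_j)^2}
\le\left(1+\min\left\{\frac{L}{2\sqrt\delta},\frac{L^4}{45\delta^2}\right\}\right)\|y-\delta y''\|^2 .
\end{equation}
The two bounds on the sum come from comparison with an integral and from $\sum_{j\geq1}j^{-4}=\pi^4/90$. We put $c=\sqrt{1+L/2}$.

If $B$ is a continuous $2\times2$ matrix function, then $\partial^2+B:H\to L^2$ is a compact perturbation of the isomorphism $\partial^2-1$. It therefore has a bounded inverse whenever it is injective.

\subsection{The change of unknown}

Let $g=1/\gamma$, $w=\gamma(v)u$ and $z=(w,v)$. On $\R\times J$ define
\[
U(z)=w\,g(v),\qquad
f(z)=\Big(\sigma U(z)\big(1-U(z)\big),\ \frac{U(z)-v}{d}\Big).
\]
Then $u=U(z)$, and \eqref{eq:stat} is equivalent to
\begin{equation}\label{eq:semi}
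F(z):=z''+f(z)=0,\qquad z\in H .
\end{equation}
Solutions of \eqref{eq:semi} are smooth, by induction from the equation. The change of unknown is a diffeomorphism of $\R\times J$, so nondegeneracy means that $\partial^2+Df(z)$ is injective on $H$. For $\gamma_{\rm r}$ we have $U=w(1+v^9)$, and $f$ is a polynomial.

\subsection{Certificates}

\begin{defn}\label{def:cert}
A \emph{certificate} consists of a pair $\tz=(\tilde w,\tilde v)$ and a $2\times2$ matrix $B$ of cosine polynomials, an integer $n\geq0$, and numbers $r,m>0$, $\beta\ge1$, $\varepsilon,\eta,\Lambda\ge0$. We require that $\tilde v\pm r$ take values in $J$ and that, with $K=1+m\beta$,
\begin{subequations}
\begin{align}
&\|F(\tz)\|\le\varepsilon,\qquad \|B\|_\infty\le\beta,\label{eq:a}\\
&|Df(\xi)-B(x)|\le\eta\ \text{ and }\ |\nabla U(\xi)|\le\Lambda
\quad\text{whenever }|\xi-\tz(x)|\le r,\label{eq:b}\\
&\|y\|\le m\,\|P_n(y''+By)\|\quad\text{whenever }y=P_ny,\label{eq:c}\\
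&\lambda_{n+1}\ge2\beta K,\qquad 4cK(\varepsilon+\eta r)<r.\label{eq:d}
\end{align}
\end{subequations}
Its error bound relative to $(\bar u,\bar v)$ is
\[
E=\|U(\tz)-\bar u\|_\infty+\|\tilde v-\bar v\|_\infty+(1+\Lambda)r .
\]
\end{defn}

In practice $\tz$ is an approximation of $(\gamma(\bar v)\bar u,\bar v)$, improved by Newton's method if necessary. No rigor is needed in finding it.

\begin{lem}\label{lem:inverse}
For any certificate, $\cL=\partial^2+B:H\to L^2$ is invertible and $\|\cL^{-1}h\|_\infty\le4cK\|h\|$.
\end{lem}

\begin{proof}
Let $y\in H$ and $h=\cL y$. Then
\[
\lambda_{n+1}\|Q_ny\|\le\|y''\|\le\|h\|+\beta\|y\| .
\]
Since $P_n\cL P_ny=P_n(h-BQ_ny)$, condition \eqref{eq:c} gives $\|P_ny\|\le m\|h\|+m\beta\|Q_ny\|$. By \eqref{eq:d},
\[
\|y\|\le m\|h\|+K\|Q_ny\|\le m\|h\|+\frac{\|h\|+\beta\|y\|}{2\beta}.
\]
Hence $\|y\|\le(2m+1/\beta)\|h\|\le2K\|h\|$ and $\|y''\|\le(2+2m\beta)\|h\|=2K\|h\|$. So $\cL$ is injective, hence invertible, and \eqref{eq:embed} with $\delta=1$ gives the estimate.
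\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:valid}(i)]
On the ball $\|z-\tz\|_\infty\le r$ of $C([0,L];\R^2)$, set
\[
T(z)=\tz-\cL^{-1}\big[F(\tz)+f(z)-f(\tz)-B(z-\tz)\big].
\]
The fixed points of $T$ are exactly the solutions of \eqref{eq:semi} in this ball. By \eqref{eq:b}, the map $\xi\mapsto f(\xi)-B(x)\xi$ is $\eta$-Lipschitz on the disk $|\xi-\tz(x)|\le r$. Lemma~\ref{lem:inverse} gives
\[
\|T(z)-\tz\|_\infty\le4cK(\varepsilon+\eta r)<r,\qquad
\|T(z)-T(\zeta)\|_\infty\le4cK\eta\,\|z-\zeta\|_\infty ,
\]
and $4cK\eta<1$ by \eqref{eq:d}. Thus $T$ has a unique fixed point $z=(w,v)$. Then $(u,v)=(U(z),v)$ solves \eqref{eq:stat}, with $\|u-U(\tz)\|_\infty\le\Lambda r$ and $\|v-\tilde v\|_\infty\le r$. The triangle inequality gives \eqref{eq:goal}.
\end{proof}

\section{Explicit bounds}\label{sec:bounds}

\subsection{The constants $\Lambda$, $\varepsilon$ and $\eta$}

Fix a compact rectangle $R=[-b,b]\times J_0\subset\R\times J$, with $b\ge1$, containing all the disks $|\xi-\tz(x)|\le r$. Choose a polynomial $q$ and numbers $\Lambda,\tau$ such that
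\[
b\max_{J_0}\big(|g|+|g'|+|g''|\big)\le\Lambda,\qquad
b\max_{J_0}\big(|g-q|+|g'-q'|\big)\le\tau\le1 .
\]
These inequalities in one real variable are all we need to know about $\gamma$. For $\gamma_{\rm r}$ take $q=g$ and $\tau=0$. For $\gamma_{\rm e}$ take the Taylor polynomial of $g$ at $1$, of large degree $N$. If $9|v-1|\le\theta$ on $J_0$, the Lagrange remainder allows $\tau=b(9+\theta)e^\theta\theta^N/N!$.

Let $f_q$ be the polynomial map obtained from $f$ on replacing $U$ by $U_q=w\,q(v)$.

\begin{lem}\label{lem:bounds}
Let $\kappa=\sigma(3+4\Lambda)+1/d$ and $B=Df_q(\tz)$. Conditions \eqref{eq:a} and \eqref{eq:b} hold as soon as $\beta\ge\|B\|_\infty$ and
\[
\boxed{\ \varepsilon\ge\|\tz''+f_q(\tz)\|+\kappa\tau,\qquad \eta\ge\kappa(\Lambda r+\tau).\ }
\]
\end{lem}

\begin{proof}
On $R$ we have $|U|,|\nabla U|,|D^2U|\le\Lambda$ and $|U-U_q|,|\nabla U-\nabla U_q|\le\tau$. Write $f=\varphi(U)-(0,v/d)$ with $\varphi(t)=(\sigma t(1-t),t/d)$. For $|t|\le\Lambda+1$ we have $|\varphi'(t)|\le\kappa-2\sigma\Lambda$ and $|\varphi''(t)|=2\sigma$. By the chain rule, on $R$,
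\begin{gather*}
|f-f_q|\le\kappa\tau,\qquad
|Df-Df_q|\le2\sigma\tau\Lambda+(\kappa-2\sigma\Lambda)\tau=\kappa\tau,\\
|D^2f|\le2\sigma\Lambda^2+(\kappa-2\sigma\Lambda)\Lambda=\kappa\Lambda .
\end{gather*}
The first bound gives \eqref{eq:a}, and the other two give \eqref{eq:b}.
\end{proof}

The function $\tz''+f_q(\tz)$ is a cosine polynomial, so its squared norm is a finite sum. Up to an error $\tau$, the supremum norms in $\beta$ and $E$ are also those of cosine polynomials when $\bar u,\bar v$ are. These are ordinary polynomials in $\cos(\pi x/L)\in[-1,1]$, so a grid and a bound on the derivative estimate them to any accuracy.

\subsection{The constant $m$}

On the coefficients $y_0,\dots,y_n\in\R^2$, the operator in \eqref{eq:c} is the matrix $A$ given by
\[
(Ay)_i=-\lambda_iy_i+\sum_{|j|\le n}B_{|i-j|}\,y_{|j|},\qquad 0\le i\le n .
\]
With $W=\operatorname{diag}(1,1,2,\dots,2)$, condition \eqref{eq:c} says that
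\[
\boxed{\ m^2A^{\mathsf T}WA-W\ \text{ is positive semidefinite.}\ }
\]
In both examples $\sigma$, $d$ and the $\lambda_j$ are rational, and $c<3$. If $\tz$ and $q$ have rational coefficients, the verification can therefore be done in exact rational arithmetic.

\subsection{No accuracy is lost}

\begin{proof}[Proof of Theorem~\ref{th:valid}(ii)]
Let $z$ be the corresponding solution of \eqref{eq:semi}, and let $\rho_0<\rho$ be the left side of \eqref{eq:goal}. Choose $R$ with the range of $z$ in its interior, and fix a rational $\Lambda$ as above. Put $B_*=Df(z)$ and $\cL_*=\partial^2+B_*$. By nondegeneracy there is an integer $m$ such that
\[
\|y\|+\|y'\|\le\frac m4\,\|\cL_*y\|\qquad\text{for all }y\in H .
\]
Fix an integer $\beta\ge1+\|B_*\|_\infty$, and let $K=1+m\beta$. Every $\psi\in H^1$ satisfies $\|Q_n\psi\|\le\lambda_{n+1}^{-1/2}\|\psi'\|$. So for $y=P_ny$,
\[
\|Q_n\cL_*y\|=\|Q_n(B_*y)\|\le C\lambda_{n+1}^{-1/2}\|\cL_*y\| ,
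\]
with $C$ independent of $n$. Fix $n$ with $\lambda_{n+1}\ge\max\{4C^2,2\beta K\}$. Then
\begin{equation}\label{eq:galerkin}
\|P_n\cL_*y\|\ge\frac12\|\cL_*y\|\ge\frac2m\|y\|\qquad\text{whenever }y=P_ny .
\end{equation}
Next fix a rational $r>0$ such that $4cK\kappa\Lambda r<1$, $\rho_0+(1+\Lambda)r<\rho$, and $R$ contains the $2r$-neighborhood of the range of $z$.

Now let $\tz\to z$ in $H^2$ through cosine polynomials, and $q\to g$ in $C^1(J_0)$ through polynomials, all with rational coefficients. We may take $\tau\to0$, and $B=Df_q(\tz)\to B_*$ uniformly. Eventually $\|B\|_\infty<\beta$ and $\|B-B_*\|_\infty\le1/m$, so \eqref{eq:c} follows from \eqref{eq:galerkin}. With the smallest $\varepsilon,\eta$ allowed by Lemma~\ref{lem:bounds},
\[
4cK(\varepsilon+\eta r)\longrightarrow4cK\kappa\Lambda r^2<r,\qquad
E\longrightarrow\rho_0+(1+\Lambda)r<\rho .
\]
Both inequalities are strict, so $\varepsilon$ and $\eta$ can be rounded up to rational numbers.
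\end{proof}

\begin{rem}
The simplification concerns the argument, and we make no claim about running time. Condition \eqref{eq:d} may require a larger matrix and a more accurate center than those of~\cite{BP}. Also, we work directly in the uniform norm, in which the theorems of~\cite{BP} are stated, whereas their proof controls a stronger norm along the way.
\end{rem}

\section{Existence proofs without a computer}\label{sec:proofs}

In this section $\sigma>0$ and $0\in J$, as in both examples. A solution is \emph{positive} if $w,v>0$ on $[0,L]$. The length $L$ is arbitrary until further notice.

\subsection{A priori bounds and a degree count}

\begin{lem}\label{lem:apriori}
Let $V=1+L^4/(180d^2)$, and suppose that $0<\gamma_-\le\gamma\le\gamma_+$ on $[0,V]$. Every positive solution of \eqref{eq:semi} satisfies
\[
\gamma_-\le w\le\gamma_+,\qquad \gamma_-/\gamma_+\le v\le V .
\]
\end{lem}

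\begin{proof}
Integrating the first equation gives $\int_0^Lu(1-u)=0$, that is, $\|u-\frac12\|=\frac12$. Apply \eqref{eq:embed} to $y=v-\frac12$ with $\delta=d$:
\[
v\le\frac12+\frac12\sqrt{1+\frac{L^4}{45d^2}}\le V .
\]
At a maximum point of $w$ we have $w''\le0$, even at an endpoint, since $w'$ vanishes there. Hence $u\le1$ and $w=\gamma(v)u\le\gamma_+$ at that point. At a minimum point we get in the same way $u\ge1$ and $w\ge\gamma_-$. Finally, at a minimum point of $v$ we have $v\ge u\ge\gamma_-/\gamma_+$.
\end{proof}

\begin{prop}\label{prop:degree}
Let
\[
s(\lambda)=-\lambda\Big(\gamma(1)+\frac{\gamma'(1)}{1+d\lambda}\Big).
\]
If $s(\lambda_j)<\sigma<s(\lambda_1)$ for all $j\ge2$, then \eqref{eq:semi} has a positive nonconstant solution.
\end{prop}

\begin{proof}
We use the homotopy invariance and additivity of the Leray--Schauder degree, and the following index formula~\cite[Chapter 2]{Dei}. If a compact $C^1$ map $G$ fixes $z_*$ and $I-DG(z_*)$ is invertible, then $z_*$ is an isolated fixed point of index $(-1)^\nu$. Here $\nu$ counts the eigenvalues of $DG(z_*)$ in $(1,\infty)$ with algebraic multiplicity.

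For $t\in[0,1]$, let $f^t$ be the map $f$ built from the motility $(1-t)\gamma(1)+t\gamma$. On $[0,V]$ all these motilities lie between $\gamma_-=\min_{[0,V]}\gamma$ and $\gamma_+=\max_{[0,V]}\gamma$. Let $\mathcal O\subset C([0,L];\R^2)$ be the open set of functions with values in
\[
(\gamma_-/2,\,2\gamma_+)\times(\gamma_-/(2\gamma_+),\,2V).
\]
With Neumann conditions, $G_t(z)=(1-\partial^2)^{-1}(z+f^t(z))$ defines a compact homotopy on $\overline{\mathcal O}$. Its fixed points are positive solutions of $z''+f^t(z)=0$, so none lies on $\partial\mathcal O$, by Lemma~\ref{lem:apriori}. Thus $\deg(I-G_t,\mathcal O,0)$ does not depend on $t$.

The only constant fixed point is $z_*=(\gamma(1),1)$. On the $j$-th cosine mode, $I-DG_t(z_*)$ acts as the matrix $(\lambda_jI-Df^t(z_*))/(1+\lambda_j)$, where
\[
Df^t(z_*)=\frac1{\gamma(1)}
\begin{pmatrix}-\sigma&\sigma t\gamma'(1)\\ 1/d&-(\gamma(1)+t\gamma'(1))/d\end{pmatrix}.
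\]
When these matrices are all invertible, the index of $z_*$ is the product over $j\geq0$ of the signs of
\[
\det\big(\lambda_jI-Df^t(z_*)\big)
=\frac{(\gamma(1)\lambda_j+\sigma)(1+d\lambda_j)+t\gamma'(1)\lambda_j}{d\,\gamma(1)} .
\]
For $t=0$ all the signs are positive. In that case Lemma~\ref{lem:apriori} applies with $\gamma_\pm=\gamma(1)$, and forces $w=\gamma(1)$, hence $u=v=1$. The degree is therefore $1$. For $t=1$ the $j$-th sign is that of $\sigma-s(\lambda_j)$, which is negative for $j=1$ and positive otherwise. So $z_*$ has index $-1$, and $G_1$ has another fixed point in $\mathcal O$.
\end{proof}

\subsection{Short intervals}

\begin{lem}\label{lem:short}
If $\gamma=\gamma_{\rm r}$, $d=1$, $\sigma\le5/8$ and $L\le\pi/4$, then every positive solution is constant.
\end{lem}

\begin{proof}
Lemma~\ref{lem:apriori} gives $w\le1$ and $v\le1.01$. Since $1.01^9<1.1$, we have $g\le2.1$ and $0\le g'\le10$ on $[0,1.01]$. In particular $0<u\le2.1$. Let
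\[
S(y)=\|Q_0y\|=\left(\frac1{2L^2}\int_0^L\!\!\int_0^L|y(x)-y(x')|^2\,dx\,dx'\right)^{1/2}.
\]
The double integral and the relation $u=w\,g(v)$ show that
\[
S(u)\le2.1\,S(w)+10\,S(v),\qquad S\big(u(1-u)\big)\le3.2\,S(u).
\]
As $\lambda_1\ge16$, the two equations give
\[
S(w)\le\frac{\sigma}{16}S\big(u(1-u)\big)\le\frac{S(u)}8,\qquad S(v)\le\frac{S(u)}{17}.
\]
Since $\frac{2.1}8+\frac{10}{17}<1$, we get $S(u)=0$, and then $S(w)=S(v)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:six}}

We first record how solutions extend. A nonconstant solution $z$ of \eqref{eq:semi} on $(0,\ell)$ extends by reflection to an even $2\ell$-periodic solution on $\R$. Let $\omega$ be its least period. Then $z(\omega/2+x)=z(\omega/2-x)$, so $z(\cdot+\omega/2)$ is a second, different, even solution of least period $\omega$. Both have zero derivative at every multiple of $\omega/2$. They therefore restrict to two distinct nonconstant solutions of \eqref{eq:semi} on $(0,i\omega/2)$, for every integer $i\ge1$.

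Both $\gamma_{\rm r}$ and $\gamma_{\rm e}$ satisfy $\gamma(1)=1/2$ and $\gamma'(1)=-9/4$. For $d=1$ this gives
\begin{equation}\label{eq:s}
s(\lambda)=\frac{\lambda(7-2\lambda)}{4(1+\lambda)} .
\end{equation}
Thus $s(k^2/9)=\sigma_k$ for $k=3,4,5$, and $s(\lambda)<0$ for $\lambda\ge4$.

Let $k\in\{3,4,5\}$ and $0<\sigma<\sigma_k$. On $(0,3\pi/k)$ we have $\lambda_1=k^2/9$, and $\lambda_j\ge4$ for $j\ge2$. Proposition~\ref{prop:degree} gives a positive nonconstant solution there. The least period of its extension is $\omega=6\pi/k'$ for some multiple $k'$ of $k$. We obtain two solutions on $(0,3\pi)$ whose extensions have this least period.

They are also nonconstant solutions on $(0,3\pi/k')$, so $k'<12$ by Lemma~\ref{lem:short}. No positive integer below $12$ is a multiple of two of the numbers $3,4,5$. Different values of $k$ therefore give different least periods, and hence different solutions. Since $0.053<\sigma_5<\sigma_4<\sigma_3$, the theorem follows.\qed

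\subsection{Proof of Theorem~\ref{th:two}}

On $(0,\pi)$ we have $\lambda_j=j^2$. By \eqref{eq:s}, $s(\lambda_1)=5/8$ and $s(\lambda_j)<0$ for $j\ge2$. Proposition~\ref{prop:degree} gives a positive nonconstant solution on $(0,\pi)$. Extending and translating it as above gives two distinct $2\pi$-periodic solutions on $(0,4\pi)$.\qed

\end{document}
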